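\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\XX}{\mathbb X}
\newcommand{\by}{{\bf y}}
\newcommand{\xd}{{\bf x}^{\bf 2}}
\newcommand{\bd}{{\bf B}^{\bf 2}}
\newcommand{\dat}{\mathfrak d}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\der}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Rough delay equations by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short and self-contained proof of the theorem of
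Neuenkirch, Nourdin and Tindel on delay equations driven by a fractional
Brownian motion with Hurst parameter $H>\frac13$. Existence, uniqueness and the
local Lipschitz continuity of the It\^o map all come from one estimate, valid on
the whole time interval. The delayed L\'evy area is obtained from integrals of
deterministic functions, without Malliavin calculus.
\end{abstract}

\maketitle

\section{Introduction}

A fractional Brownian motion (fBm) with Hurst parameter $H\ne\frac12$ is not a
semimartingale, and differential equations driven by it are usually solved path
by path. For $H<\frac12$ and in several dimensions, this is done with Lyons'
theory of rough paths \cite{Ly}, first applied to fBm in \cite{CQ}, or with
Gubinelli's controlled paths \cite{Gu}. Neuenkirch, Nourdin and Tindel
\cite{NNT} extended the second approach to the delay equation
\begin{equation}\label{eq:intro}
\begin{cases}
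y_t=\xi_0+\int_0^t\si(y_s,y_{s-r_1},\ldots,y_{s-r_k})\,dB_s, & t\in[0,T],\\
y_t=\xi_t, & t\in[-r_k,0].
\end{cases}
\end{equation}
Here $0<r_1<\cdots<r_k$, and $B$ is a $d$-dimensional fBm. The integral, whose
definition is recalled in Section \ref{sec:delay}, is built on the
\emph{delayed L\'evy areas}
\[
\bd_{st}(-r)=\int_s^t(B_{u-r}-B_{s-r})\otimes d^\circ B_u,
\qquad r\in\{0,r_1,\ldots,r_k\},
\]
where $d^\circ$ denotes the symmetric integral of Russo and Vallois \cite{RV}.
We give a simpler proof of their main result:

\begin{theorem}[{\cite[Theorem 1.1]{NNT}}]\label{thm:main}
Suppose that $H\in(\frac13,1)$, $\xi\in C^1([-r_k,0];\R^n)$ and
$\si\in C_b^3(\R^{n,k+1};\R^{n,d})$. Almost surely, for every
$\ka\in(\frac13,H)$, equation \eqref{eq:intro} has exactly one solution on
$[0,T]$ in the space $\cq_\ka$ of paths controlled by $B$ (see Definitions
\ref{def:cp} and \ref{def:sol}). This solution does not depend on $\ka$.
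\end{theorem}

We also prove the deterministic result behind it, \cite[Theorem 4.2]{NNT},
including the continuity of the It\^o map. Our version, Theorem \ref{thm:det}, is
slightly stronger: no H\"older regularity is lost, and the Lipschitz constant
does not depend on the lengths of the delays.

\medskip

Fractional delay equations were first studied in \cite{FR}, in dimension one and
for $H>\frac12$. The proof in \cite{NNT} is an induction over intervals of length
$r_1$. Each of them is subdivided, a fixed point is found on each piece, and the
pieces are glued together. A further argument gives the continuity of the It\^o
map, and the areas are estimated by Malliavin calculus, in several cases. The
theory was later extended to $H>\frac14$ in \cite{TT}, and to linear coefficients
and random dynamical systems in \cite{GRS,GR}; the fractional area in \cite{GR}
is again handled by Malliavin calculus. Kwossek, Neuenkirch and Pr\"omel
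\cite{KNP} obtain delay equations from a general theorem on functional equations,
which is proved by local fixed points, pasting, and a separate stability
argument. The papers \cite{NNT} and \cite{KNP} are the closest to ours.

\medskip

Our proof has no local solutions and no gluing. It rests on three observations.
\begin{enumerate}
\item If the driver is held constant before time $0$, then the solution, together
with its initial segment, is a single controlled path. The times $r_i$ then play
no special role.
\item The integral is linear in $\si$, and a change of units makes $\si$ small.
This lengthens the time interval, but an exponential weight makes the length
irrelevant, and a shift towards the past does not increase the weighted norms.
\item A rotation of two independent copies of $B$ reduces the centered delayed
area to an integral whose integrand is independent of the integrator. The delay
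matters only in the expectation, which is explicit.
\end{enumerate}

The individual tools are known, and our contribution is the way they are
combined. Stacking the driver with its delayed copies is used in
\cite{CE,GRS,KNP}. Exponential weights go back to Bielecki \cite{Bi}, and weighted
H\"older norms over short increments are used for rough equations in \cite{CGZ}.
Scaling the coefficient against the driver is a standard device, see
\cite[Chapter 8]{FH}. The rotation is the classical proof of Gaussian decoupling,
see \cite{PG}. No result of rough path theory is assumed below. Apart from basic
analysis, we only use Banach's fixed point theorem and Kolmogorov's criterion.

\medskip

Section \ref{sec:incr} fixes the notation and recalls the sewing lemma. In
Section \ref{sec:delay} we define the equation and prove the main estimate, from
which the deterministic theorem is deduced in Section \ref{sec:sol}. Section
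\ref{sec:fbm} constructs the delayed L\'evy area of fBm and completes the proof
of Theorem \ref{thm:main}.

\section{Increments and controlled paths}\label{sec:incr}

\subsection{Increments}

Time arguments are always ordered, $s\le u\le t$, and functions of two times
vanish on the diagonal. For a path $g$ and a function $\Xi$ of two times, we write
\[
\der g_{st}=g_t-g_s,\qquad \der\Xi_{sut}=\Xi_{st}-\Xi_{su}-\Xi_{ut}.
\]
If $g$ is a function of two or three times, the first being $s$ and the last $t$,
then $\|g\|_{\mu,I}$ is the supremum of $|g|/(t-s)^\mu$ over all times in the
interval $I$ with $s<t$. For a path we set $\|g\|_{\mu,I}=\|\der g\|_{\mu,I}$. We
omit $I$ when it is the whole interval of definition.

The next statement is the sewing lemma of \cite{Gu,FP}. We include the usual
proof, which goes back to Young \cite{Yo}.

\begin{lemma}\label{lem:sew}
Let $\mu>1$ and $\|\der\Xi\|_\mu<\infty$. As the mesh of a partition $\Pi$ of
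$[s,t]$ tends to $0$, the sum $\sum_{[a,b]\in\Pi}\Xi_{ab}$ converges to a limit
$J_{st}$. Moreover $J_{st}=J_{su}+J_{ut}$, and
\[
|J_{st}-\Xi_{st}|\le c_\mu\|\der\Xi\|_{\mu,[s,t]}\,(t-s)^\mu,
\qquad c_\mu=\sum_{m\ge1}(2/m)^\mu .
\]
\end{lemma}

\begin{proof}
If $\Pi$ has $m\ge1$ interior points, then one of them has its two neighbours
within distance $2(t-s)/m$ of each other. Deleting it changes the sum by at most
$\|\der\Xi\|_{\mu,[s,t]}(2(t-s)/m)^\mu$. Deleting all interior points in turn
gives the stated bound for the sum over any $\Pi$. If we apply this bound on each
interval of $\Pi$, we see that refining $\Pi$ changes the sum by at most
$c_\mu\|\der\Xi\|_\mu(t-s)|\Pi|^{\mu-1}$. Hence the sums converge, and their
limit is additive.
\end{proof}

\subsection{Controlled paths}

Until the end of Section \ref{sec:sol}, we fix $\ka\in(\frac13,1]$ and a
$\ka$-H\"older path $x:[-r_k,T]\to\R^d$.

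\begin{definition}\label{def:cp}
A path controlled by $x$ is a pair $\by=(y,\zeta)$, with $y:[0,T]\to\R^n$ and
$\zeta:[0,T]\to\R^{n,d}$, such that
\[
\|\zeta\|_\ka+\|\rho\|_{2\ka}<\infty,\qquad\text{where}\quad
\rho_{st}=\der y_{st}-\zeta_s\,\der x_{st}.
\]
We denote by $\cq_\ka$ the set of such pairs with the prescribed initial value
$y_0=\xi_0$.
\end{definition}

\section{The delay equation}\label{sec:delay}

We now consider the deterministic equation
\begin{equation}\label{eq:dde}
\begin{cases}
dy_t=\si(y_t,y_{t-r_1},\ldots,y_{t-r_k})\,dx_t, & t\in[0,T],\\
y_t=\xi_t, & t\in[-r_k,0],
\end{cases}
\end{equation}
where $\si$ is of class $C^3$ and
$\|\si\|:=\sum_{j=0}^3\|\si^{(j)}\|_\infty<\infty$. We put $r_0=0$.

\subsection{Meaning of the equation}

\begin{hypothesis}\label{hyp}
The path $\xi:[-r_k,0]\to\R^n$ is $2\ka$-H\"older. For $0\le i\le k$, we are
given a function $\xd(-r_i)$ of two times in $[0,T]$, with values in
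$\R^d\otimes\R^d$, such that $\|\xd(-r_i)\|_{2\ka}<\infty$ and
\begin{equation}\label{eq:chen}
\der\xd(-r_i)_{sut}=\der x_{s-r_i,u-r_i}\otimes\der x_{ut}.
\end{equation}
\end{hypothesis}

We call $\dat=(\xi,x,\xd(-r_0),\ldots,\xd(-r_k))$ the \emph{data}. Their size,
and the distance between two sets of data, are measured by
\[
[\dat]=\|\xi\|_{2\ka}+\|x\|_{\ka,[0,T]}+\sum_{i=0}^k\|\xd(-r_i)\|_{2\ka},
\qquad
\eta=\|\xi-\tilde\xi\|_\infty+[\dat-\tilde\dat].
\]

Given $\by\in\cq_\ka$, extend $y$ by $\xi$ to negative times and set
$Y_t=(y_{t-r_0},\ldots,y_{t-r_k})$. The integral is defined by
\begin{equation}\label{eq:int}
\int_s^t\si(Y)\,dx=\lim_{|\Pi|\to0}\sum_{[a,b]\in\Pi}\Big(\si(Y_a)\,\der x_{ab}
+\sum_{i:\,r_i\le a}\partial_i\si(Y_a)\,\zeta_{a-r_i}\,\xd_{ab}(-r_i)\Big).
\end{equation}
Here $\Pi$ is a partition of $[s,t]$, and $\partial_i$ is the derivative in the
argument with delay $r_i$. A linear map $\ell:V\to\R^{n,d}$ acts on
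$V\otimes\R^d$ by $\ell(v\otimes w)=(\ell v)w$. Formula \eqref{eq:int} is the
integral of \cite[Propositions 3.2 and 3.5]{NNT}. The terms with $r_i>a$ are
absent because $\xi$, being $2\ka$-H\"older, is counted as a remainder. We check
in Section \ref{sec:exp} that the limit exists and that
\[
\Gamma\by=(\hat y,\hat\zeta):=\Big(\xi_0+\int_0^\cdot\si(Y)\,dx,\ \si(Y)\Big)
\]
belongs to $\cq_\ka$. The notion of solution is also that of \cite{NNT}:

\begin{definition}\label{def:sol}
A solution of \eqref{eq:dde} in $\cq_\ka$ is a fixed point of $\Gamma$.
\end{definition}

\subsection{Expansion of the map $\Gamma$}\label{sec:exp}

The extended path $y$ is in general not controlled by $x$ across time $0$. It is,
however, controlled by $t\mapsto x_{t^+}$, where $t^+=t\vee0$. Accordingly, for
times in $[0,T]$, we define objects with $k+1$ blocks by
\[
X^i_t=x_{(t-r_i)^+},\qquad
Z_t=\operatorname{diag}\big(\zeta_{(t-r_i)^+}\big)_{0\le i\le k},\qquad
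\XX^i_{st}=\begin{cases}\xd_{s\vee r_i,\,t}(-r_i),&t>r_i,\\0,&t\le r_i,\end{cases}
\]
and we set $R_{st}=\der Y_{st}-Z_s\,\der X_{st}$. With $a=s-r_i$ and $b=t-r_i$,
we have
\begin{equation}\label{eq:blocks}
\der Y^i_{st}=\der\xi_{a\wedge0,\,b\wedge0}+\der y_{a^+b^+},\qquad
R^i_{st}=\der\xi_{a\wedge0,\,b\wedge0}+\rho_{a^+b^+}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:chen2}
\der\XX_{sut}=\der X_{su}\otimes\der x_{ut}.
\end{equation}
Indeed, if $u\le r_i$, the $i$-th block of each side is zero. If $u>r_i$, the
identity for this block is \eqref{eq:chen} at the times $s\vee r_i$, $u$, $t$.

Now put
\[
\Xi_{st}=\si(Y_s)\,\der x_{st}+\si'(Y_s)Z_s\,\XX_{st}.
\]
The summand in \eqref{eq:int} equals $\Xi_{ab}$ unless $a<r_i<b$ for some $i$.
This concerns at most $k$ intervals, on each of which the difference is
$O(|\Pi|^{2\ka})$. We may therefore replace the summand by $\Xi_{ab}$. By
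\eqref{eq:chen2},
\[
-\der\Xi_{sut}=\big[\der(\si(Y))_{su}-\si'(Y_s)Z_s\,\der X_{su}\big]\der x_{ut}
+\der(\si'(Y)Z)_{su}\,\XX_{ut}.
\]
To apply Taylor's formula, set, for $j=1,2$,
\[
F_j(v,w)=\int_0^1\si^{(j)}(v+\theta(w-v))\,d\theta,\qquad
G(v,w)=\int_0^1(1-\theta)\,\si''(v+\theta(w-v))\,d\theta .
\]
We obtain the four identities on which the proof rests:
\begin{equation}\label{eq:four}
\begin{aligned}
\hat\zeta_t&=\si(Y_t),\\
\der\hat\zeta_{st}&=F_1(Y_s,Y_t)\,\der Y_{st},\\
\Xi_{st}-\hat\zeta_s\,\der x_{st}&=\si'(Y_s)Z_s\,\XX_{st},\\
-\der\Xi_{sut}&=\big[\si'(Y_s)R_{su}
   +G(Y_s,Y_u)(\der Y_{su},\der Y_{su})\big]\der x_{ut}\\
&\qquad+\big[(F_2(Y_s,Y_u)\,\der Y_{su})Z_u+\si'(Y_s)\,\der Z_{su}\big]\XX_{ut}.
\end{aligned}
\end{equation}
The last identity and \eqref{eq:blocks} give $\|\der\Xi\|_{3\ka}<\infty$. Since
$3\ka>1$, the limit \eqref{eq:int} exists by Lemma \ref{lem:sew}. The remainder
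of $\Gamma\by$ is
\begin{equation}\label{eq:rem}
\hat\rho_{st}=(\Xi_{st}-\hat\zeta_s\,\der x_{st})+(\der\hat y_{st}-\Xi_{st}),
\end{equation}
so \eqref{eq:four} and the same lemma show that $\Gamma\by\in\cq_\ka$.

\subsection{Action of the map $\Gamma$ on the unit ball}

For a function $g$ of two or three times in $[0,T]$, the first being $s$ and the
last $t$, let
\[
|g|_\mu=\sup_{0<t-s\le1}\frac{|g|}{(t-s)^\mu},\qquad
|g|^*_\mu=\sup_{0<t-s\le1}e^{-t}\frac{|g|}{(t-s)^\mu}.
\]
For a path, let $|g|_0=\sup_{[0,T]}|g_t|$ and $|g|_0^*=\sup_{[0,T]}e^{-t}|g_t|$.
We measure sizes without the weight and differences with it. A tilde marks the
objects attached to a second set of data $\tilde\dat$ and to a path $\tilde\by$
controlled by $\tilde x$ and starting at $\tilde\xi_0$. We write
$\Delta g=g-\tilde g$, and
\[
\cn[\by]=|\zeta|_0+|\der\zeta|_\ka+|\rho|_{2\ka},\qquad
D(\by,\tilde\by)=|\Delta\zeta|^*_0+|\Delta\der\zeta|^*_\ka+|\Delta\rho|^*_{2\ka}.
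\]

\begin{proposition}\label{prop:key}
There is a constant $C_0\ge1$, depending only on $\ka,k,n,d$, with the following
property. If $[\dat]$, $[\tilde\dat]$, $\cn[\by]$ and $\cn[\tilde\by]$ are all at
most $1$, then
\[
\cn[\Gamma\by]\le C_0\|\si\|,\qquad
D(\Gamma\by,\tilde\Gamma\tilde\by)\le C_0\|\si\|\,\big(D(\by,\tilde\by)+\eta\big).
\]
\end{proposition}

\begin{proof}
Put $\Theta=D(\by,\tilde\by)+\eta$. Constants $C$ depend only on $\ka,k,n,d$.

\smallskip\noindent{\it (i) The factors.}
From $\der y=\zeta\,\der x+\rho$ and
$\Delta\der y=\Delta\zeta\,\der x+\tilde\zeta\,\Delta\der x+\Delta\rho$, we get
$|\der y|_\ka\le1$ and $|\Delta\der y|^*_\ka\le\Theta$. Cutting $[0,t]$ at
$t-1,t-2,\ldots$ then gives
\begin{equation}\label{eq:sup}
|\Delta y_t|\le\eta+\Theta\,(e^t+e^{t-1}+\cdots)\le3\Theta e^t .
\end{equation}
Hence $|\Delta Y|_0^*\le C\Theta$. Give degree $0$ to $Z$, degree $\ka$ to
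$\der x$, $\der Y$, $\der Z$, and degree $2\ka$ to $R$, $\XX$. The time change
$t\mapsto(t-r_i)^+$ is nondecreasing, $1$-Lipschitz and bounded above by $t$, so
it increases neither $|\cdot|_\mu$ nor $|\cdot|^*_\mu$. By the definitions and
\eqref{eq:blocks}, each of these six factors $g$, of degree $\mu$, thus satisfies
\[
|g|_\mu+|\tilde g|_\mu\le C,\qquad |\Delta g|^*_\mu\le C\Theta .
\]

\smallskip\noindent{\it (ii) The products.}
The coefficients $\si,\si',F_1,F_2,G$ are bounded by $C\|\si\|$ and are Lipschitz
with constant $C\|\si\|$. When they are evaluated along $Y$ at times not
exceeding $t$, replacing $Y$ by $\tilde Y$ therefore changes them by at most
$C\|\si\|\Theta e^t$. Every term on the right of \eqref{eq:four} is the product
of one coefficient and at most three factors, whose degrees add up to
$\mu=0,\ka,2\ka,3\ka$ in the four identities respectively. To estimate the
difference of two such products, we change one member at a time. It follows that
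each left side $g$ of \eqref{eq:four} satisfies, with the corresponding $\mu$,
\begin{equation}\label{eq:prod}
|g|_\mu\le C\|\si\|,\qquad|\Delta g|^*_\mu\le C\|\si\|\,\Theta .
\end{equation}

\smallskip\noindent{\it (iii) Sewing.}
The bounds \eqref{eq:prod} take care of $\hat\zeta$, of $\der\hat\zeta$ and of the
first term in \eqref{eq:rem}. For the second term, let $t-s\le1$. Then
\[
\|\der\Xi\|_{3\ka,[s,t]}\le|\der\Xi|_{3\ka},\qquad
\|\der\Delta\Xi\|_{3\ka,[s,t]}\le e^t\,|\Delta\der\Xi|^*_{3\ka}.
\]
Lemma \ref{lem:sew}, applied to $\Xi$ and to $\Delta\Xi$, shows that
$g=\der\hat y-\Xi$ satisfies \eqref{eq:prod} with $\mu=3\ka$, and hence with
$\mu=2\ka$.
\end{proof}

\section{Solving the delay equation}\label{sec:sol}

\begin{theorem}\label{thm:det}
Assume Hypothesis \ref{hyp}, and let $\si\in C^3_b(\R^{n,k+1};\R^{n,d})$.
\begin{enumerate}
\item Equation \eqref{eq:dde} has exactly one solution in $\cq_\ka$.
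\item If $[\dat],[\tilde\dat]\le M$, the corresponding solutions satisfy, on
$[0,T]$,
\[
\|\Delta y\|_\infty+\|\Delta y\|_\ka+\|\Delta\zeta\|_\infty+\|\Delta\zeta\|_\ka
+\|\Delta\rho\|_{2\ka}\le K\eta,
\]
where $K$ depends only on $M,T,\|\si\|,\ka,k,n,d$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 4.2]{NNT}, the driver and the distance between the data are
measured with an exponent $\ga>\ka$. On a bounded interval those norms dominate
ours, so that theorem is a consequence of this one.

\begin{proof}
{\it 1) Change of units.} For $\alpha,h>0$, replace $T$ by $T/h$ and $r_i$ by
$r_i/h$, and make the substitutions
\begin{gather*}
\si\to\alpha\si,\qquad x_t\to\alpha^{-1}x_{ht},\qquad
\xd_{st}(-r_i)\to\alpha^{-2}\xd_{hs,ht}(-r_i),\\
\xi_t\to\xi_{ht},\qquad(y_t,\zeta_t)\to(y_{ht},\alpha\zeta_{ht}).
\end{gather*}
They preserve \eqref{eq:chen}, and they turn $\rho_{st}$ and $\Xi_{st}$ into
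$\rho_{hs,ht}$ and $\Xi_{hs,ht}$. They therefore commute with $\Gamma$, and the
solutions of the old and new equations correspond one to one. The new data have
size at most $\max(h^{2\ka},\alpha^{-1}h^\ka,\alpha^{-2}h^{2\ka})\,[\dat]$. So we
can fix $\alpha$ such that, for all small enough $h$, the new equation satisfies
\begin{equation}\label{eq:small}
C_0\|\si\|\le\tfrac12,\qquad[\dat]\le1 .
\end{equation}
Recall that $C_0$ depends neither on the horizon nor on the delays.

\smallskip\noindent{\it 2) Existence and uniqueness.}
Assume \eqref{eq:small}, and let $\cb=\{\by\in\cq_\ka:\cn[\by]\le1\}$. This set
contains $(\xi_0,0)$, and it is a complete metric space for $D$. Indeed, by
\eqref{eq:sup} a Cauchy sequence converges uniformly, and the bounds on $\cn$ and
$D$ pass to pointwise limits. The limit is bounded, which takes care of the
increments with $t-s>1$ in Definition \ref{def:cp}. By Proposition \ref{prop:key}
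with $\tilde\dat=\dat$, the map $\Gamma$ sends $\cb$ into itself and is a
contraction of ratio $\frac12$. It thus has exactly one fixed point in $\cb$.

Now let $\by\in\cq_\ka$ be any solution of the original equation. Since
$\zeta=\si(Y)$, its size $\cn$ in the new units is at most
$\frac12+\alpha h^\ka\|\zeta\|_\ka+h^{2\ka}\|\rho\|_{2\ka}$. Any two solutions
therefore lie in $\cb$ when $h$ is small enough, and so they coincide.

\smallskip\noindent{\it 3) Continuity of the It\^o map.}
Choose $h$, in terms of $\alpha$, $\ka$ and $M$, so that \eqref{eq:small} holds
for both sets of data. In the new units, each solution lies in its unit ball, and
Proposition \ref{prop:key} gives
\[
D(\by,\tilde\by)\le\tfrac12\big(D(\by,\tilde\by)+\eta\big),
\qquad\text{that is,}\qquad D(\by,\tilde\by)\le\eta .
\]
By step (i) of its proof, we also have $|\Delta\der y|^*_\ka\le2\eta$ and
$|\Delta y|^*_0\le6\eta$. Removing the weight costs a factor $e^{T/h}$.
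Increments with $t-s>1$ are bounded through the supremum norms, using for the
remainder that
$|\Delta\rho_{st}|\le2\|\Delta y\|_\infty+(\|\Delta\zeta\|_\infty+\eta)(t-s)^\ka$.
The return to the original units only introduces powers of $\alpha$ and $h$.
\end{proof}

\section{The case of fractional Brownian motion}\label{sec:fbm}

\subsection{Definition}

As in \cite{NNT}, the process $B=(B^1,\ldots,B^d)$ is indexed by $\R$. Its
components are independent copies of a continuous centered Gaussian process
$\beta$ with $\beta_0=0$ and
\begin{equation}\label{eq:cov}
\E[\der\beta_{ab}\,\der\beta_{a'b'}]
=\phi(b'-a)-\phi(a'-a)-\phi(b'-b)+\phi(a'-b),\qquad\phi(z)=\tfrac12|z|^{2H}.
\end{equation}
In particular, $\tau^{-H}(\beta_{s+\tau\cdot}-\beta_s)$ has the same law as
$\beta$ for all $s\in\R$ and $\tau>0$. We fix $\frac13<\ga<H<1$. By Kolmogorov's
criterion, the $\ga$-H\"older norm of $B$ on a bounded interval has moments of all
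orders. For any function $g$, we write
$\nabla_\ep g(u)=(g(u+\ep)-g(u-\ep))/(2\ep)$.

\subsection{Two Gaussian estimates}

The first estimate concerns deterministic integrands. It uses the well-known
spectral formula for their variance, see e.g.\ \cite{PT}.

\begin{lemma}\label{lem:wiener}
Let $f:[s,t]\to\R$ be a deterministic $\ga$-H\"older function with $f_s=0$. The
centered Gaussian variables $W^\ep=\int_s^tf_u\,\nabla_\ep\beta(u)\,du$ converge
in $L^2$ as $\ep\to0$, and
\[
\|W^\ep\|_{L^2}\le C_H\|f\|_\ga\,(t-s)^{\ga+H}\qquad\text{for all }\ep>0.
\]
\end{lemma}

\begin{proof}
By translation and scaling, we may assume that $[s,t]=[0,1]$ and
$\|f\|_\ga\le1$. Extend $f$ by zero, and let
$\hat f(\lambda)=\int e^{-i\lambda u}f_u\,du$. By homogeneity,
$\phi(z)=c_H\int_\R(1-\cos\lambda z)|\lambda|^{-1-2H}d\lambda$ for some $c_H>0$.
Inserting this in \eqref{eq:cov} and using Fubini's theorem, we get
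\[
\E[W^\ep W^{\ep'}]=c_H\int_\R\frac{\sin\ep\lambda}{\ep\lambda}\,
\frac{\sin\ep'\lambda}{\ep'\lambda}\,|\hat f(\lambda)|^2\,|\lambda|^{1-2H}d\lambda .
\]
By dominated convergence, both claims follow once we show that
$\int|\hat f|^2|\lambda|^{1-2H}d\lambda$ is bounded in terms of $H$ only.

This is clear for the part $|\lambda|\le1$, since $|\hat f|\le1$ and $H<1$. For
$0<a\le1$, we have $\int|f_{u+a}-f_u|^2du\le a^{2\ga}+2a\le3a^{2/3}$. As
$|e^{i\lambda a}-1|$ is bounded below for $1\le|\lambda a|\le2$, Plancherel's
theorem with $a=2^{-j}$ gives
\[
\int_{2^j\le|\lambda|\le2^{j+1}}|\hat f(\lambda)|^2d\lambda\le C\,2^{-2j/3},
\qquad j\ge0 .
\]
On this set $|\lambda|^{1-2H}\le2^{(j+1)/3}$, so the sum over $j$ converges.
\end{proof}

The second estimate is the decoupling inequality. Let $B'$ be an independent copy
of $B$.

\begin{lemma}\label{lem:dec}
Let $I$ be a compact interval, and let $q$ be a continuous bilinear map from
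$C(I;\R^d)\times C(I;\R^d)$ to $\R^d\otimes\R^d$. For $1\le p<\infty$,
\[
\|q(B,B)-\E\,q(B,B)\|_{L^p}\le2\,\|q(B,B')\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Set $U=(B+B')/\sqrt2$ and $V=(B-B')/\sqrt2$. Both $(U,V)$ and $(V,U)$ have the
law of $(B,B')$, and
\[
q(B,B)-q(B',B')=q(U,V)+q(V,U).
\]
Take the conditional expectation given $B$ and apply Jensen's inequality.
\end{proof}

\subsection{The delayed L\'evy area}

Fix $r\ge0$. For $0\le s\le t\le T$, put
\[
q^\ep_{st}(f,g)=\int_s^t\der f_{s-r,u-r}\otimes\nabla_\ep g(u)\,du .
\]
By definition, the symmetric integral $\bd_{st}(-r)$ is the limit in $L^2$ of
$q^\ep_{st}(B,B)$ as $\ep\to0$.

\begin{proposition}\label{prop:area}
This limit exists. It has a continuous version $A_{st}$ such that, almost surely,
$\|A\|_{2\ga}<\infty$ and
\begin{equation}\label{eq:chenB}
\der A_{sut}=\der B_{s-r,u-r}\otimes\der B_{ut},\qquad0\le s\le u\le t\le T.
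\end{equation}
\end{proposition}

\begin{proof}
Write $\tau=t-s$ and $L=\|B\|_{\ga,[-r,T]}$, and let $2\le p<\infty$. Constants
may depend on $p,\ga,H,d,r,T$.

\smallskip\noindent{\it 1) The centered part.}
Given $B$, each entry of $q^\ep_{st}(B,B')$ is a variable $W^\ep$ as in Lemma
\ref{lem:wiener}, with $\|f\|_\ga\le L$. The $L^p$ norm of a centered Gaussian
variable is a fixed multiple of its $L^2$ norm. Hence
\[
\E\big[\,|q^\ep_{st}(B,B')|^p\,\big|\,B\big]\le CL^p\tau^{(\ga+H)p},\qquad
\lim_{\ep,\ep'\to0}\E\big[\,|(q^\ep_{st}-q^{\ep'}_{st})(B,B')|^p\,\big|\,B\big]=0 .
\]
Take expectations, using dominated convergence, and apply Lemma \ref{lem:dec} to
$q^\ep_{st}$ and to $q^\ep_{st}-q^{\ep'}_{st}$. We find that
$q^\ep_{st}(B,B)-\E\,q^\ep_{st}(B,B)$ converges in $L^p$, and that its norm is at
most $C\tau^{\ga+H}$.

\smallskip\noindent{\it 2) The expectation.}
By \eqref{eq:cov}, $\E\,q^\ep_{st}(B,B)$ is the identity matrix multiplied by
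\[
\int_r^{r+\tau}\nabla_\ep\phi(z)\,dz-\tau\,\nabla_\ep\phi(r).
\]
For every continuous $g$, we have $\int_a^b\nabla_\ep g\to g(b)-g(a)$. If $r=0$,
then $\nabla_\ep\phi(0)=0$ and the limit is $\frac12\tau^{2H}$. If $r>0$, the
limit is $\phi(r+\tau)-\phi(r)-\tau\phi'(r)=O(\tau^2)$, which is the trace term
found in \cite{NNT}. Thus $A_{st}=\lim q^\ep_{st}(B,B)$ exists in every $L^p$, and
\begin{equation}\label{eq:mom}
\|A_{st}\|_{L^p}\le C\,(t-s)^{\ga+H}.
\end{equation}
Moreover, \eqref{eq:chenB} holds almost surely for fixed $s,u,t$, as we see by
letting $\ep\to0$ in
\[
(q^\ep_{st}-q^\ep_{su}-q^\ep_{ut})(B,B)
=\der B_{s-r,u-r}\otimes\int_u^t\nabla_\ep B(w)\,dw .
\]

\smallskip\noindent{\it 3) H\"older regularity.}
We use the standard chaining argument, as in \cite[Theorem 3.1]{FH}. Write
$A_J=A_{ab}$ and $\der B_J=\der B_{ab}$ for $J=[a,b]$. Let $S$ be the supremum of
$|A_J|/|J|^{2\ga}$ over the dyadic intervals
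$J=[jT2^{-m},(j+1)T2^{-m}]\subset[0,T]$. By \eqref{eq:mom},
\[
\E\,S^p\le C\sum_{m\ge0}2^m\,2^{-mp(H-\ga)}<\infty\qquad\text{if }p(H-\ga)>1 .
\]
An interval $[s,t]$ with dyadic endpoints is a finite union of consecutive dyadic
intervals $J_1,J_2,\ldots$, with at most two of each length. Almost surely
\eqref{eq:chenB} holds for all dyadic times, and then
\[
|A_{st}|=\Big|\sum_lA_{J_l}+\sum_{l<l'}\der B_{J_l-r}\otimes\der B_{J_{l'}}\Big|
\le(S+L^2)\Big(\sum_l|J_l|^\ga\Big)^2\le C(S+L^2)(t-s)^{2\ga}.
\]
By this bound and \eqref{eq:chenB}, $A$ is uniformly continuous on pairs of
dyadic times. Its continuous extension satisfies the same bound and
\eqref{eq:chenB} at all times. It is a version of $A$, because \eqref{eq:mom} and
\eqref{eq:chenB} show that $A$ is continuous in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:area} with $r=r_0,\ldots,r_k$ and with a sequence of
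exponents $\ga$ increasing to $H$. Continuous versions are indistinguishable, and
$\xi$ is Lipschitz. Hence, outside one null set, the data
$(\xi,B,\bd(-r_0),\ldots,\bd(-r_k))$ satisfy Hypothesis \ref{hyp} for every
$\ka\in(\frac13,H)$ with $\ka\le\frac12$. For these $\ka$, Theorem \ref{thm:det}
gives a unique solution in $\cq_\ka$. It is measurable, as the limit of the
iterates $\Gamma^m(\xi_0,0)$. It does not depend on $\ka$, because the spaces
$\cq_\ka$ decrease as $\ka$ increases.

It remains to consider $\frac12<\ka<H$. Uniqueness is inherited from
$\cq_{1/2}$. The solution in $\cq_{1/2}$ has $\|\rho\|_1+\|R\|_1<\infty$, so that
$y$ and $\zeta=\si(Y)$ are $\ka$-H\"older. Then \eqref{eq:four} gives
$\|\der\Xi\|_{1+\ka}<\infty$, and \eqref{eq:rem} with Lemma \ref{lem:sew} gives
$\|\rho\|_{2\ka}<\infty$. Hence this solution belongs to $\cq_\ka$.
\end{proof}

\end{document}
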